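# Polymatroid Sum and Dynamic Auctions with Subcubically Many Exchange Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each price update of a dynamic auction with strong gross substitutes valuations reduces to a polymatroid sum problem. For $n$ buyers and $m$ item types, the best known algorithm makes $O(nm^3)$ exchange queries. We give a deterministic algorithm that makes $O(nm^{8/3}\log U)$, where $U$ is the total supply. It is a push–relabel method that reuses outdated oracle answers and confines the resulting error to a few items. We also prove a lower bound of $\Omega(nm^2)$. We match it up to a factor $\log U$ when there are many buyers, and up to a constant factor for unit supply when $n\ge\sqrt m$.

## 1. Problem and results

There are $n$ buyers and a set $E$ of $m\ge2$ items. Item $e$ has $b(e)\ge1$ units, and $U=b(E)$. Buyer $i$ has a nonempty M-convex set $\mathcal B_i$ of integer bundles between $0$ and $b$. The *polymatroid sum problem* asks for bundles $z_i\in\mathcal B_i$ maximizing
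$$\sum_{e\in E}\min\Big\{\sum_i z_i(e),\,b(e)\Big\}.$$

We use the oracle model of Eickhoff, Neuwohner, Peis, Rieken, Vargas Koch and Végh [1]. A *demand query* returns one bundle of $\mathcal B_i$. An *exchange query* at the buyer's current bundle $z_i$ returns
$$w_i(e,f)=\max\{\alpha\in\mathbb Z: z_i+\alpha(\chi_e-\chi_f)\in\mathcal B_i\}.$$
Our algorithms start with one demand query per buyer. From now on, "query" means exchange query.

For strong gross substitutes valuations, the minimal preferred bundles at given prices form M-convex sets. Given an optimal allocation for these sets, $O(nm^2)$ further queries and operations yield the minimal maximal overdemanded set [1, §3]. The same holds for maximal preferred bundles and underdemanded sets. These are the sets on which prices change. Hence each upper bound below also bounds one step of the ascending, descending, two-phase and greedy auctions of [1].

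### Previous results

Murota, Shioura and Yang [2] perform an auction step with $O(nm^4\log(nmB))$ queries, where $B=\max_e b(e)$. Building on Frank and Miklós [3], Eickhoff et al. [1] improved this to $O(nm^3)$, and to $O(nm^2+m^3)$ for unit supply. To my knowledge these are the best known bounds in this model. For two polymatroids, the cubic bound goes back to Fujishige and Zhang [4].

Other fast algorithms for matroid union [5, 6, 7] and submodular minimization [8, 9] use independence, rank, projection or evaluation oracles. A single rank value can already require $\Omega(m^2)$ exchange queries, as the instances in Section 8 show.

### New results

**Theorem 1 (main result).** Polymatroid sum can be solved deterministically with $O(nm^{8/3}\log U)$ queries and $O\big((nm^{8/3}\log m+m^3)\log U\big)$ other operations.

**Theorem 2 (many buyers).** A Las Vegas algorithm solves polymatroid sum in expected polynomial time with $O\big((nm^2+m^8\log m)\log U\big)$ expected queries.

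**Theorem 3 (small supply).** Polymatroid sum can be solved deterministically with $O(nm^2+U^{5/2})$ queries and operations. For unit supply this is $O(nm^2+m^{5/2})$.

**Theorem 4 (lower bound).** Let $n\ge3$. Solving polymatroid sum, or finding the minimal maximal overdemanded set, with probability at least $2/3$ requires $\Omega(nm^2)$ expected queries. This holds even for unit supply.

Thus Theorem 2 is optimal up to the factor $\log U$ when $n\ge m^6\log m$. For unit supply, Theorem 3 is optimal when $n\ge\sqrt m$. Applied to $\mathcal B_1$ and $b-\mathcal B_2$, Theorem 1 also finds a common base of two integral polymatroids, if one exists, with $O(m^{8/3}\log U)$ queries.

Unlike the bound in [1], Theorem 1 is weakly polynomial. It improves the query bound whenever $\log U=o(m^{1/3})$. Its $m^3$ term is bookkeeping that involves neither the oracle nor $n$.

### Method and credit

Push–relabel [10, 4, 3] spends up to $nm$ queries on each of up to $m^2$ relabels. Old answers are unreliable, because one exchange can alter every capacity of that buyer.

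We nevertheless trust old answers of zero. An item is checked exactly only once every $m^{1/3}$ labels. Between two such labels, a buyer's old answers are discarded once she has moved a prescribed amount. The labels are then not valid in the usual sense. The key point, Lemma 8, is that some level set still defines a small cut, because only $O(m^{1/3})$ items contribute any error to it.

Halving a bound on the remaining flow by means of a thin layer follows Goldberg and Rao [11]. Serving the lowest large excess follows Ahuja and Orlin [12]. Sampling to find augmenting paths is in the spirit of Karger and Levine [13]. Theorem 3 adapts Cunningham's argument [5] to this model. Terao [6] reuses old exchange arcs in a different way, under an independence oracle, and proves a lower bound analogous to Theorem 4 for that oracle.

## 2. Preliminaries

Let $\rho_i(S)=\max_{z\in\mathcal B_i}z(S)$. The *slack* of $S$ is $h_i(S)=\rho_i(S)-z_i(S)\ge0$, and we put $h=\sum_i h_i$. A set is *$i$-tight* if $h_i(S)=0$. Both $\varnothing$ and $E$ are tight. We use two standard facts ([14, Ch. 4], [1, §2]):
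$$w_i(e,f)=\min\{h_i(S):e\in S,\ f\notin S\},\tag{1}$$
$$h_i(A\cap C)+h_i(A\cup C)\le h_i(A)+h_i(C).\tag{2}$$
By (2), taking the union or intersection with a tight set never increases slack. If $C_{ef}$ attains the minimum in (1), then $S=\bigcup_{e\in S}\bigcap_{f\notin S}C_{ef}$. Therefore
$$h_i(S)\le\sum_{e\in S,\ f\notin S}w_i(e,f).\tag{3}$$

The *excess* is $x=b-\sum_i z_i$, with positive part $x^+$. An item $e$ is *undersold* if $x(e)>0$ and *oversold* if $x(e)<0$.

An *arc* is a triple $(i,e,f)$ with *tail* $e$ and *head* $f\ne e$. It is *positive* if its capacity $w_i(e,f)$ is positive. A *push* of $\alpha$ units on it, where $0<\alpha\le w_i(e,f)$, adds $\alpha(\chi_e-\chi_f)$ to $z_i$. This moves $\alpha$ units of excess from $e$ to $f$. It lowers $h_i(S)$ by $\alpha$ if the arc leaves $S$, raises it by $\alpha$ if the arc enters $S$, and otherwise leaves it unchanged.

The objective equals $\sum_i\rho_i(E)-D$, where $D=\sum_e\max\{0,-x(e)\}$. The *gap* is $D$ minus its minimum over all allocations. It is at most $U$. If $S$ contains no oversold item, then
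$$\mathrm{gap}\le h(S)+x^+(E\setminus S).\tag{4}$$
Indeed, any other allocation has $x'(E\setminus S)\le x(E\setminus S)+h(S)$. Hence $D'\ge-x'(E\setminus S)\ge D-x^+(E\setminus S)-h(S)$.

The next lemma is an algorithmic form of the usual shortcut argument for augmenting paths.

**Lemma 5.** Let $v_0,\dots,v_p$ be distinct, and let all arcs $(i_j,v_{j-1},v_j)$ be positive. With $O(p)$ queries and operations we can move one unit from $v_0$ to $v_p$ by unit pushes along a subsequence of this path. Each push from $v_a$ to $v_c$ is made by buyer $i_{a+1}=i_c$.

*Proof.* Suppose we have such a sequence of pushes ending at $e$, and the next arc is $(i,e,f)$. If it is still positive, push on it.

Otherwise some push $(i,u,v)$ in the sequence changed its capacity from positive to zero. Just before that push there was a set $C$ with $h_i(C)=1$, $e,u\in C$ and $f,v\notin C$. We claim that $(i,u,f)$ was positive at that moment. If not, some tight set $T$ contained $u$ but not $f$. Then the positive arc $(i,u,v)$ left $C\cap T$, and the positive arc $(i,e,f)$ left $C\cup T$. Both sets had slack at least $1$, contradicting (2).

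So undo the pushes in reverse order. After undoing a push of buyer $i$ with tail $u$, query $(i,u,f)$, and push on the first such arc that is positive. Each arc of the path causes one push, and each push is undone at most once. ∎

We use integer *labels* $\lambda(e)$, initially zero. A *relabel* increases one label by $1$. Let $T_i(q)$ be the largest $i$-tight subset of $\{\lambda\ge q\}$. Call $e$ *$i$-sealed* if $e\in T_i(\lambda(e))$. By (1) and (2), this means that buyer $i$ has no positive arc from $e$ to a lower label.

**Lemma 6.** Suppose every push goes to a strictly lower label, and items leave label $q$ only when they are $i$-sealed. Then $T_i(q)$ never shrinks and always contains $\{\lambda>q\}$. Every push of buyer $i$ has both ends or neither end in $T_i(q)$.

*Proof.* Assume inductively that $T=T_i(q)$ contains $\{\lambda>q\}$, and consider a push of buyer $i$. If its tail is in $T$, then so is its head, since $T$ is tight. If its head is in $T$, then its tail has label above $q$ and so is in $T$. Hence $T$ stays tight. Relabels keep $T$ inside $\{\lambda\ge q\}$, and an item leaving label $q$ is already in $T$. ∎

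## 3. Push–relabel with outdated answers

A *phase* receives an allocation whose gap is at most an integer $F\ge1$, and returns one whose gap is at most $F/2$. Starting from $F=U$, we need $O(\log U)$ phases. Put
$$L=\lceil m^{1/3}\rceil\ge2,\qquad K=5L^2,\qquad \Lambda=KL=O(m),\qquad \theta=\Big\lfloor\frac{F}{8nL}\Big\rfloor.$$

Labels restart at zero in each phase and never exceed $\Lambda$. The multiples of $L$ are *barriers*. For $0\le k<K$, *band $k$* is the changing set
$$V_k=\{e:kL\le\lambda(e)\le(k+1)L\}.$$
An item is *interior* if its label is not a barrier. A push *belongs to band $k$* if its tail has label in $(kL,(k+1)L]$.

An arc with an interior tail may carry a *mark*, recording that its capacity was once zero. An unmarked arc $(i,e,f)$ with $e$ interior is *open* if $\lambda(f)<\lambda(e)$. An open arc is *long* if $\lambda(f)\le\lambda(e)-2$.

A phase consists of *steps*, and each relabel is a step of its own. A *time* is a moment between steps. The steps obey five rules.

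- **R1.** Every push goes to a strictly lower label.
- **R2.** An item leaves a barrier $\beta$ only when it is sealed for every buyer. The marks on its outgoing arcs are then initialized: exactly the arcs whose heads have label below $\beta$ are marked.
- **R3.** Every other mark is placed on an open arc whose capacity is zero at that moment. An interior item is relabeled only when no open arc leaves it.
- **R4.** A counter $c_{ik}$ accumulates the amounts of buyer $i$'s pushes that belong to band $k$. If $c_{ik}>\theta$ at the end of a step, we *reset* $(i,k)$. This sets $c_{ik}=0$ and erases the marks on all arcs of buyer $i$ with an interior tail in $V_k$ and a head in $V_k$.
- **R5.** Suppose $\theta\ge1$ and $e$ is interior throughout $[t,t']$. If buyer $i$ has a long open arc leaving $e$ at every time in $(t,t']$, then $z_i^{t'}(e)\ge z_i^t(e)-\theta$.

By R1 and R2, Lemma 6 applies to every barrier. By R4, all counters are at most $\theta$ at every time.

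The marks leaving an item are placed at different allocations. Nevertheless, a single set witnesses all of them approximately.

**Lemma 7.** Let $e$ be an interior item of $V_k$ and let $i$ be a buyer. There is a set $C$ such that

- $e\in C\subseteq\{\lambda\ge kL\}$ and $h_i(C)\le c_{ik}$;
- $C$ contains no $f$ such that $(i,e,f)$ is marked and $\lambda(f)<(k+1)L$.

*Proof.* When $e$ leaves the barrier $kL$, and after each reset of $(i,k)$, take $C=T_i(kL)$. Relabels preserve the required properties. When $(i,e,f)$ is marked, intersect $C$ with a tight set that contains $e$ but not $f$.

It remains to consider a push of buyer $i$.

- If it belongs to band $k$, then $h_i(C)$ grows by at most the increase of $c_{ik}$.
- If it belongs to a lower band, its head is outside $C$, so $h_i(C)$ does not grow.
- If it belongs to a higher band, both ends lie in $T_i((k+1)L)$ by Lemma 6. Add this tight set to $C$ before the push. The required properties persist, and the push does not change $h_i(C)$. ∎

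**Lemma 8.** After any sequence of steps obeying R1–R5, there is a label $\tau$ with $0<\tau<\Lambda$ such that $S=\{\lambda>\tau\}$ satisfies $h(S)\le F/4$.

*Proof.* Quantities without a time superscript refer to the end of the sequence. Each item lies in at most two bands, so some band has
$$|V_k|\le 2m/K\le 2L/5<L-1.$$
Put $\beta=(k+1)L$. Some label $\tau$ with $kL<\tau<\beta$ is unused, so $S=\{\lambda>\tau\}=\{\lambda\ge\tau\}$. It suffices to prove $h_i(S)\le2\theta L$ for each buyer $i$.

Suppose $\theta=0$. By R3 and Lemma 7, interior items are $i$-sealed whenever they are relabeled. Lemma 6 with $q=\tau$ then gives $S=T_i(\tau)$, so $h_i(S)=0$.

Now suppose $\theta\ge1$, and let $T=T_i(\beta)$. Then $T\subseteq S$ and $S\setminus T\subseteq V_k$. For $e\in S\setminus T$, call a time *good for $e$* if, at that time, $\tau\le\lambda(e)<\beta$ and every arc $(i,e,f)$ with $\lambda(f)<\tau$ is marked. By R3, the time just before the last relabel of $e$ is good.

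Let $t_e$ be the last good time for $e$. Since labels never decrease, Lemma 7 gives a set $C_e$ with
$$e\in C_e\subseteq S,\qquad h_i^{t_e}(C_e)\le\theta.$$
We claim that
$$z_i^t(e)\le z_i(e)+\theta\qquad\text{for all }t\ge t_e.\tag{5}$$

First suppose that $e$ ends at label $\beta$. Then $t_e$ is the time just before it reaches $\beta$. A later push of buyer $i$ into $e$ would have its tail above $\beta$, and Lemma 6 would give $e\in T$. So $z_i(e)$ never decreases after $t_e$.

Next suppose that $e$ ends below $\beta$. The time just after its last relabel is also good, so from $t_e$ on its label is constant and exceeds $\tau$. No time after $t_e$ is good. At each such time, therefore, some arc $(i,e,f)$ with $\lambda(f)<\tau$ is unmarked. This arc is open and long, so R5 gives (5).

List $S\setminus T$ as $e_1,\dots,e_s$ in nonincreasing order of $t_e$. Put $A_0=T$ and $A_j=A_{j-1}\cup C_{e_j}$, so that $A_s=S$. At time $t=t_{e_j}$, inequality (2) gives $h_i^t(A_j)\le h_i^t(A_{j-1})+\theta$. Equivalently,
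$$\rho_i(A_j)-\rho_i(A_{j-1})\le z_i^t(A_j\setminus A_{j-1})+\theta.$$
Every item of $A_j\setminus A_{j-1}$ is some $e_l$ with $l\ge j$, so (5) applies to it at time $t$. Summing over $j$ gives
$$\rho_i(S)-\rho_i(T)\le z_i(S\setminus T)+2\theta s.$$
Since $T$ is tight and $s\le L$, we obtain $h_i(S)\le2\theta L$. ∎

## 4. Running a phase

We use two basic operations.

- At an interior item $e$, choosing an open arc *preferring buyer $i$* means choosing an open arc leaving $e$. It must belong to buyer $i$ if she has a long open arc leaving $e$.
- At an item $e$ on a barrier $\beta$, a *scan* for buyer $j$ queries the arcs $(j,e,f)$ with $\beta-L\le\lambda(f)<\beta$. By Lemma 6, no arc from $e$ to a still lower label is positive.

If an item on a barrier is found to be $j$-sealed, we record this until the item is relabeled. By Lemma 6, the record stays true.

Let $\delta=\lfloor F/(8nmL^2)\rfloor$. The procedure depends on whether $\delta$ is positive.

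### Procedure A: $\delta\ge1$

Split $x^+(e)$ into nonnegative *accounts* $y_0(e),y_1(e),\dots,y_n(e)$. Initially all of it is in $y_0(e)$. Excess pushed into $f$ by buyer $j$ first cancels any overselling of $f$, and the remainder goes to $y_j(f)$.

An account is *active* if $y_i(e)\ge\delta$ and $\lambda(e)<\Lambda$. While one exists, select an active account $y_i(e)$ with the smallest label and perform one of the following steps. All pushes are paid from the selected account.

1. If $e$ is interior and has an open arc, choose one, preferring buyer $i$ when $i\ne0$. Query its capacity $w$ and push $\min\{w,\delta\}$, if this is positive. If $w\le\delta$, mark the arc.
2. If $e$ is on a barrier and is not recorded as $j$-sealed for some $j$, scan for $j$. Push as much as possible on each arc in turn, stopping when the total reaches $\delta$. If the total stays below $\delta$, record $e$ as $j$-sealed.
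3. Otherwise relabel $e$.

The record in step 2 is correct. Pushes with tail $e$ never increase the slack of a set containing $e$, so every saturated arc stays saturated during the scan.

A step moves at most $\delta$ units, and only into accounts that were inactive. Hence
$$y_i(e)<2\delta\le\theta\qquad\text{for all }i\ge1.\tag{6}$$

Rules R1–R4 hold by construction. For R5, observe that $z_i(e)+y_i(e)$ can decrease at an interior item only when $y_i(e)$ pays for a push of another buyer. Such a step starts with no long open arc of buyer $i$ at $e$. It changes neither the labels nor her marks, so it also ends with none. Thus no such step occurs in the interval considered in R5. By (6), $z_i(e)$ falls by at most $\theta$ in that interval.

### Procedure B: $\delta=0$

While some undersold item has label below $\Lambda$, take it as $v_0$. Grow a path $v_0,\dots,v_p$ of positive arcs with strictly decreasing labels. With $e=v_p$, perform the first applicable step.

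1. If $e$ is oversold, augment by Lemma 5 and discard the path. Only the final sequence produced by that lemma counts as pushes.
2. If $e$ is interior and has an open arc, choose one, preferring the buyer of the last path arc when $p>0$. Query it. Append it if it is positive, and mark it otherwise.
3. If $e$ is on a barrier and is not recorded as $j$-sealed for some $j$, scan for $j$. Append a positive arc if one is found. Otherwise record $e$ as $j$-sealed.
4. Relabel $e$. Remove it from the path if its label now equals that of its predecessor, or equals $\Lambda$.

Again R1–R4 hold by construction. For R5, suppose an augmentation lowers $z_i(e)$ at an interior item. By Lemma 5, it lowers it by one, and the path enters $e$ by buyer $i$ and leaves by another buyer. When the leaving arc was chosen, buyer $i$ had no long open arc at $e$. Since then there has been no reset and no relabel of $e$, so she has none when the augmentation starts. In the interval considered in R5, only the first step can therefore lower $z_i(e)$, and it does so by $1\le\theta$.

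### Correctness

In both procedures no item becomes oversold, and oversold items keep label zero. At the end, the items below label $\Lambda$ hold positive excess at most $(n+1)m\delta\le F/4$. Applying (4) to the set from Lemma 8 shows that the gap is at most $F/2$.

## 5. The cost of a phase

All bounds in this section hold for every initial segment of a phase, so they also prove termination.

For $1\le r\le L$, let $\Phi_r$ be the sum of $\alpha|V_k|$ over all $k$ and all pushes from label $kL+r$. Here $\alpha$ is the amount pushed, and $|V_k|$ is measured at the push.

**Lemma 9.** At most $2F$ units are pushed from any one label, and $\Phi_r\le5mF$ for every $r$.

*Proof.* Procedure B makes at most $F$ augmentations. Each pushes at most one unit from each label, and $\sum_k|V_k|\le2m$. This proves both claims for B.

For Procedure A, put $Y=2nm\delta\le F/(4L^2)$. By (6), the accounts with $i\ge1$ hold at most $Y$ in total. Let $R(I)$ be the amount paid from the accounts $y_0$ during an interval $I$, and let $R$ be this amount for the whole phase. At most $F$ units of overselling can be cancelled, so $R\le F+Y$.

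Fix a label $q\ge1$. The accounts with $i\ge1$ at labels at least $q$ hold at most $Y$ when $I$ starts. Relabels bring them at most $Y$ more, since each item reaches $q$ only once. Their only other source is payments from the accounts $y_0$. A push from label $q$ moves its amount below $q$. Hence at most $R(I)+2Y\le2F$ units are pushed from $q$ during $I$.

Let $I_{fk}$ be the interval during which $f\in V_k$. For fixed $f$, each push lies in at most two of these intervals. Therefore
$$\Phi_r\le\sum_{f,k}\big(R(I_{fk})+2Y\big)\le m(2R+2KY)\le5mF.\qquad∎$$

**Resets.** Consider a period that ends with a reset of $(i,k)$ and starts at the previous one, or at the start of the phase. Let $s$ be the smallest size of $V_k$ in this period. Let $a$ be the number of items that enter $V_k$ during it. At the reset, $|V_k|\le s+a$.

Buyer $i$ pushes at least $\theta+1>F/(8nL)$ units in band $k$ during the period. Summing over all periods gives
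$$\sum s\le\frac{8nL}{F}\sum_{r=1}^L\Phi_r\le40nmL^2.$$
Each item enters each band at most once, so $\sum a\le nmK$. A reset touches at most $|V_k|^2\le m(s+a)$ arcs. All resets together therefore take $O(nm^2L^2)$ operations and erase $O(nm^2L^2)$ marks.

**Marks and sealing.** Items leave barriers at most $mK$ times, and each initialization in R2 costs $O(nm)$. Between initializations, an arc is marked at most once more often than its mark is erased. So $O(nm^2L^2)$ marks are placed.

At most $nmK$ scans end by recording an item as sealed. Each costs $O(m)$, for a total of $O(nm^2L^2)$.

**The remaining queries in A.** Here $F/\delta\le16nmL^2$. An interior query that places no mark pushes $\delta$ units. By Lemma 9 there are at most $2F\Lambda/\delta$ such queries.

A scan that records nothing also pushes $\delta$ units. It makes at most $|V_k|$ queries, where $k$ is the band of its pushes. These scans cost at most $\Phi_L/\delta$ in total. Both bounds are $O(nm^2L^2)$.

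**The remaining queries in B.** Here $F<8nmL^2$, and the augmentations cost $O(mF)$. Every appended arc is removed at a relabel, lies on an augmenting path, or lies on the current path. So $O(m\Lambda+mF)$ interior queries append an arc.

An arc appended by a scan is removed only when its head reaches a barrier. This happens at most $mK$ times, and each such scan costs $O(m)$. The scans that produced the arcs of any one path examined disjoint sets of heads, because higher scans came first and labels never decrease. They cost $O(m)$ per path. The total is again $O(nm^2L^2)$.

**Bookkeeping.** Keep the items in lists by barrier and by band interior. In Procedure A, keep a list of active accounts for each item, and a heap, keyed by label, of the items that have one.

To choose open arcs, maintain:

- for each pair $(e,f)$, a list of the buyers whose arc on that pair is unmarked;
- for each $(i,e)$, a queue that receives an arc $(i,e,f)$ whenever a reset erases its mark;
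- for each $e$, a list of its nonempty queues, and a pointer through $E$ that restarts when $e$ is relabeled.

To choose at $e$ preferring $i$, try the queue of $(i,e)$ and then the other nonempty queues of $e$. Discard front entries that are not open. If all queues become empty, advance the pointer to the first $f$ with a lower label and a nonempty list.

An arc becomes open only through an erasure or a relabel of its tail. In the first case, it stays queued while it is open. In the second case, it is not long, it cannot become long while it is open (by R3), and the pointer does not pass it while it is open. So the choice is implemented correctly.

Queue operations are charged to erasures and choices. Pointer moves cost $O(m)$ per relabel, hence $O(m^3)$ in total. All other work is $O(\log m)$ per query, record or relabel.

A phase thus takes $O(nm^{8/3})$ queries and $O(nm^{8/3}\log m+m^3)$ other operations. This proves Theorem 1. ∎

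## 6. Many buyers: proof of Theorem 2

Put $W(e,f)=\sum_iw_i(e,f)$, and give the pair $(e,f)$ length $1/W(e,f)$. Let $d$ be the distance from the undersold items to the oversold items. If $d=\infty$, then (3) and (4), applied to the reachable set, show that the gap is zero. Otherwise,
$$d\cdot\mathrm{gap}\le m^2.\tag{7}$$
To see this, take $0\le r<d$ and consider the items within distance $r$ of the undersold items. By (3) and (4), the pairs leaving this set have total capacity at least the gap. A given pair leaves the set for a range of $r$ of length at most $1/W(e,f)$. Integrating over $r$ gives (7).

We again describe one phase. First query all capacities, and call the answers $w_i^0$. Put $\gamma=F/(16m^2)$ and $\eta=\lfloor\gamma/m\rfloor$.

If $\eta=0$, then $F<16m^3$. Augment by Lemma 5 until $d=\infty$. After each augmentation, query all capacities of the at most $m$ buyers involved. This costs $O(nm^2+m^6)$ queries.

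Now assume $\eta\ge1$, so that $16m^3\le F/\eta\le32m^3$. We augment along simple paths. Let $\mu_i$ be the total amount pushed by buyer $i$ so far, and let $u_i(e,f)=w_i^0(e,f)+\mu_i$. By (1), and since at most $F$ units are routed,
$$w_i\le u_i\le w_i+2\mu_i,\qquad\sum_i\mu_i\le mF.$$

**Estimating a capacity.** Fix a pair and let $u=\sum_iu_i$. If $u=0$, then $W=0$. Otherwise draw $i$ with probability $u_i/u$ and query $w_i$. The value $uw_i/u_i$ has mean $W$ and lies in $[0,u]$, where
$$u\le W+2mF\le33m^3\max\{W,\gamma\}.$$
By the Chernoff bound, the average $\widetilde W$ of $O(m^3\log m)$ samples satisfies
$$|\widetilde W-W|\le\tfrac12\max\{W,\gamma\}\tag{8}$$
with probability at least $1-m^{-c}$, for any chosen constant $c$. For now, assume that (8) always holds.

**Choosing a path.** Estimate all pairs. Find a shortest path from an undersold item to an oversold item under the lengths $1/\widetilde W$.

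If its length exceeds $4m^2/F$, stop. In that case $d>2m^2/F$. Indeed, on a path of true length at most $2m^2/F$, every pair has $W\ge8\gamma$ and hence $\widetilde W\ge W/2$.

Otherwise every pair on the path has $\widetilde W\ge4\gamma$. By (8), each has $W\ge2\gamma$, and the true length is at most $6m^2/F$. We route $\alpha$ units along the path, pair by pair. Here $\alpha$ is the minimum of $\eta$ and the absolute excesses of the two endpoints. The total amount pushed is at most $m\eta\le\gamma$, so each capacity $W$ on the path keeps at least half of its value throughout.

If $\alpha<\eta$, one endpoint has excess zero from then on. So there are at most $F/\eta+m\le2F/\eta=O(m^3)$ paths.

**Routing across one pair.** Whenever we query a buyer, we push as much of the outstanding amount as she allows.

First go through the buyers with $u_i\ge2\eta$. Any of them who does not complete the amount has $w_i<\eta$, and hence $\mu_i>\eta/2$. There are at most $2mF/\eta=O(m^4)$ such buyers.

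If some amount remains, every buyer now has $w_i<2\eta$. Draw buyers uniformly at random until the amount is complete. Each answer has conditional mean at least $W/(2n)$, where $W$ is the capacity when the path was chosen. The answers sum to less than $3\eta$. By optional stopping, the expected number of draws is at most $6n\eta/W$.

These draws cost at most $36n\eta m^2/F$ per path in expectation, and $O(nm^2)$ over all paths. The other queries cost $O(m^5\log m)$ per path, and $O(m^8\log m)$ in total.

**Removing errors.** When the procedure stops, query all capacities and check that $d\ge2m^2/F$. By (7), this certifies a gap of at most $F/2$.

Up to the first violation of (8), the procedure makes $O(m^5)$ estimates, and its expected number of queries is at most some $M=O(nm^2+m^8\log m)$. Choose $c$ so that a violation has probability at most $1/4$. If the check fails or more than $4M$ queries are used, undo the phase and repeat it. By Markov's inequality, each attempt succeeds with probability at least $1/2$. ∎

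## 7. Small supply: proof of Theorem 3

A positive arc $(i,e,f)$ requires $z_i(f)>0$. There are at most $U$ pairs $(i,f)$ with $z_i(f)>0$ and $f$ not oversold. We keep these pairs in lists. Then $U$ queries find all positive arcs from a given item to items that are not oversold.

**Stage 1.** Let $H=\lceil\sqrt U\rceil+1$. While an undersold item has label below $H$, look for a positive arc from it to the next lower label. Push one unit if there is such an arc, and relabel the item otherwise. By induction, Lemma 6 applies to every label. Oversold items keep label zero.

At most $U$ pushes are made from any label $q\ge1$. Each lowers the total excess of $\{\lambda\ge q\}$ by one. That excess grows only when an item $e$ reaches $q$, and then by at most $b(e)$. Each label $q\ge2$ therefore costs $O(U^2)$.

At label $1$, search buyer by buyer, and skip the buyers for whom the item is already known to be sealed. This costs $O(nm^2+mU)$. So Stage 1 costs $O(nm^2+U^{5/2})$.

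At the end, choose $q\in\{1,\dots,H-1\}$ with $b(\{\lambda=q\})\le\sqrt U$, and let $S=\{\lambda>q\}$. Since $\rho_i$ is monotone and $S\subseteq T_i(q)$,
$$h_i(S)\le z_i(T_i(q)\setminus S)\le z_i(\{\lambda=q\}).$$
No item at label $q$ is oversold, so $h(S)\le\sqrt U$. By (4), the gap is at most $\sqrt U$.

**Stage 2.** Let $Z$ be the current set of oversold items. Let $T_i$ be the largest $i$-tight set disjoint from $Z$.

Run a graph search from the undersold items. When processing an item $e$, first query its arcs into $Z$, buyer by buyer. Skip the buyers for whom $e\in T_i$ is known. If buyer $i$ has no positive arc from $e$ into $Z$, record that $e\in T_i$. If a positive arc into $Z$ is found, augment by Lemma 5 and restart the search. Otherwise find the remaining positive arcs leaving $e$.

In each augmentation, every push has its head in $Z$ or its tail in all the sets $T_i$. So no push enters $T_i$, and $T_i$ stays tight. Since $Z$ only shrinks, all records stay true.

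Creating the records costs $O(nm^2)$ in total. Apart from that, each of the at most $\sqrt U+1$ searches costs $O(mU)$. When a search fails, (3) and (4) certify optimality. ∎

## 8. The lower bound: proof of Theorem 4

Let $b\equiv1$, and split $E$ into sets $P$ and $Q$ of sizes $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$. In the *base instance*, each buyer $i<n$ has $P$ as her only bundle. Buyer $n$ also has one bundle. It is $P$ for the polymatroid sum problem and $Q$ for the overdemanded set problem.

For $i<n$, $e\in Q$ and $f\in P$, the *variant* $(i,e,f)$ gives buyer $i$ the additional bundle $P-f+e$. Her demand query still returns $P$.

All these families are sets of bases of matroids. They are exactly the preferred bundles of the gross substitutes valuations $2\rho_i$ when every price is $1$.

No output is correct for both the base instance and a variant.

- For polymatroid sum, the base allocation is not optimal in the variant, where $e$ can also be covered.
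- For the set problem, the initial allocation is optimal in both instances. By [1, §3], the answer is the set of items from which an oversold item can be reached along positive arcs. This is $P$ in the base instance and $P+e$ in the variant.

An algorithm behaves identically on the base instance and on variant $(i,e,f)$ until it queries that arc. If it is correct with probability at least $2/3$ on both, it must query the arc with probability at least $1/3$ on the base instance. Summing over all variants gives at least $(n-1)|P||Q|/3=\Omega(nm^2)$ expected queries. ∎

## References

1. K. Eickhoff, M. Neuwohner, B. Peis, N. Rieken, L. Vargas Koch, L. A. Végh. Faster dynamic auctions via polymatroid sum. arXiv:2310.08454.
2. K. Murota, A. Shioura, Z. Yang. Computing a Walrasian equilibrium in iterative auctions with multiple differentiated items. ISAAC 2013.
3. A. Frank, Z. Miklós. Simple push-relabel algorithms for matroids and submodular flows. *Japan J. Indust. Appl. Math.* 29 (2012).
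4. S. Fujishige, X. Zhang. New algorithms for the intersection problem of submodular systems. *Japan J. Indust. Appl. Math.* 9 (1992).
5. W. H. Cunningham. Improved bounds for matroid partition and intersection algorithms. *SIAM J. Comput.* 15 (1986).
6. T. Terao. Faster matroid partition algorithms. arXiv:2303.05920.
7. J. Blikstad, S. Mukhopadhyay, D. Nanongkai, T.-W. Tu. Fast algorithms via dynamic-oracle matroids. arXiv:2302.09796.
8. A. Ene, H. L. Nguyen, L. A. Végh. Decomposable submodular function minimization: discrete and continuous. arXiv:1703.01830.
9. A. Ene, H. L. Nguyen. A faster strongly polynomial time algorithm for submodular function minimization. arXiv:2610.25403.
10. A. V. Goldberg, R. E. Tarjan. A new approach to the maximum-flow problem. *J. ACM* 35 (1988).
11. A. V. Goldberg, S. Rao. Beyond the flow decomposition barrier. *J. ACM* 45 (1998).
12. R. K. Ahuja, J. B. Orlin. A fast and simple algorithm for the maximum flow problem. *Oper. Res.* 37 (1989).
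13. D. R. Karger, M. S. Levine. Fast augmenting paths by random sampling from residual graphs. *SIAM J. Comput.* 44 (2015).
14. K. Murota. *Discrete Convex Analysis.* SIAM, 2003.
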